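\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\gs}{\succeq_s}
\newcommand{\ls}{\preceq_s}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Sym}{\mathrm{Sym}}

\title[Schur positivity from attached cliques]
{Schur positivity from attached cliques: a short proof for the spiders $S(a,b,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E05, 05C15}
\keywords{chromatic symmetric function, Schur positivity, spider, Pieri's rule}

\begin{document}

\begin{abstract}
Wang and Wang proved that every spider $S(a,b,2)$ has a Schur-positive chromatic symmetric function. We give a short proof that assumes only Pieri's rule. We expand the two arbitrary legs simultaneously into cliques joined to the center by an edge. Each resulting graph has an elementary expansion with at most three negative terms, and comparison with a single product of elementary symmetric functions absorbs all three. The same method gives a lower bound, in the Schur order, for every three-legged spider.
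\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{Sta95} associated with each finite graph $G$ the \emph{chromatic symmetric function}
\[
X_G=\sum_{\kappa}\prod_{w\in V(G)}x_{\kappa(w)},
\]
where $\kappa$ runs over the proper colorings of $G$ by positive integers. The graph is called \emph{Schur positive} when $X_G$ is a nonnegative combination of Schur functions. We write $F\gs H$, or $H\ls F$, when $F-H$ is such a combination. Gasharov \cite{Gas96} showed that the incomparability graphs of $(3+1)$-free posets are Schur positive. These graphs contain no induced claw, so his theorem covers no trees other than paths.

The next trees to consider are the \emph{spiders} $S(a,b,c)$, which consist of three paths, of lengths $a,b,c\ge1$, that share one endpoint. The paths are the \emph{legs} and the shared vertex is the \emph{center}. The claw $S(1,1,1)$ is not Schur positive. Thibon and Wang \cite{TW} used noncommutative symmetric functions to prove that $S(a,2,1)$ and $S(a,4,1)$ are always Schur positive. Wang and Wang \cite[Thm.~7.8]{WWa} then obtained the following theorem.

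\begin{theorem}[Wang and Wang]\label{thm:main}
The spider $S(a,b,2)$ is Schur positive for all $a,b\ge1$.
\end{theorem}

Their proof is a nested induction with three inputs. The first is the theorem of Thibon and Wang on $S(a,2,1)$. The second is the Schur positivity of a three-parameter family of clique-spiders, which they prove by a Hall-type matching in dominance order. The third is one case of their classification of another such family. They later determined all Schur-positive three-legged spiders \cite{WWb}. Section~3 of that paper yields a second proof of Theorem~\ref{thm:main}. It no longer needs the first input, but it still runs several inductions that start from the clique-spider theorems of \cite{WWa}.

We prove Theorem~\ref{thm:main} without any of these inputs and without induction on spiders. The proof has two steps.

\smallskip
\noindent\textbf{1. An expansion.} We write $X_{S(a,b,2)}$ as a combination, with $e$-positive coefficients, of symmetric functions $T_{ij}$. Up to a positive scalar, $T_{ij}$ is the chromatic symmetric function of the graph in which the center is joined by one edge to each of the cliques $K_i$, $K_j$ and $K_2$.

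\smallskip
\noindent\textbf{2. A comparison.} For $i\ge j$ and $i\ge2$, the negative terms of $T_{ij}$ add up to at most $3j+3$ copies of $e_{i+1}e_{j+1}e_1$ in the order $\gs$, and the positive terms to at least $4j+2$ copies. The remaining function $T_{11}$ is visibly $e$-positive.

\smallskip
Several ingredients come from earlier work. Summing over the color of the center is the method of \cite[Lem.~4.5]{WWa}; see also the rooted chromatic polynomials of Loehr and Warrington \cite{LW}. Lemma~\ref{lem:product} below is a form of the computation in \cite[Lem.~4.5]{WWa}. Lemma~\ref{lem:leg} is the solved form of a path--clique recurrence of Qi, Tang, and Wang \cite[Prop.~3.1]{QTW}, which also drives the inductions in \cite{WWa,WWb}. The idea of offsetting negative elementary terms by terms lower in dominance order is taken from \cite{WWa}. We prove every identity that we use.

The difference lies in the choice of the graphs $T_{ij}$. In \cite{WWa,WWb} the reduction continues until at least two cliques contain the center. Schur positivity is delicate for those graphs and can fail. We stop while every clique is still attached by an edge, and the positive terms then have enough surplus for a crude estimate. We do not reprove the classification theorems of \cite{WWa,WWb}.

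Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:tools} contains two identities. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:general}, which that proof does not need, extends the estimate to all three-legged spiders.

\section{Preliminaries}\label{sec:pre}

Let $\Sym$ be the algebra of symmetric functions in $x_1,x_2,\dots$ over $\mathbb Q$. A symmetric function is \emph{$e$-positive} if it is a nonnegative combination of products of the elementary symmetric functions $e_k$, where $e_0=1$. The only result that we quote is the following; see \cite[Chap.~I, (5.17)]{Mac}.

\begin{proposition}[Pieri's rule]
For a partition $\lambda$ and $k\ge0$, we have $e_ks_\lambda=\sum_\mu s_\mu$, summed over the partitions $\mu$ obtained from $\lambda$ by adding $k$ cells, no two in one row.
\end{proposition}

Thus $e$-positive functions are Schur positive, and multiplication by them preserves $\gs$. Moreover, $e_pe_r=\sum_{l=0}^{\min(p,r)}s_{2^l1^{p+r-2l}}$, so that
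\begin{equation}\label{eq:pieri}
e_pe_r\gs e_{p+1}e_{r-1}\qquad\text{whenever } p+1\ge r\ge1.
\end{equation}

Let $t$ be an indeterminate, which will stand for the variable of the color of the center. Define a $\Sym$-linear map from $\Sym[t]$ to $\Sym$ by
\[
\ang{f}=\sum_{q\ge1}x_qf(x_q).
\]
Define $u_k,v_k\in\Sym[t]$ by $u_0=1$ and
\[
u_k=e_k-tu_{k-1},\qquad v_k=u_k+(k-1)e_k\qquad(k\ge1).
\]
Then $u_k(x_q)$ is the $k$th elementary symmetric function of the variables other than $x_q$. A squarefree monomial of degree $k+1$ occurs in $\ang{u_k}$ once for each of its variables, so
\begin{equation}\label{eq:u}
\ang{u_k}=(k+1)e_{k+1}.
\end{equation}
For orientation, $(k-1)!\,v_k(x_q)$ enumerates the proper colorings of $K_k$ in which one specified vertex avoids the color $q$. Hence $v_k$ represents a clique attached to the center by an edge.

Finally, put $E(z)=\sum_{k\ge0}e_kz^k$ and
\[
D(z)=E(z)-zE'(z)=1-\sum_{k\ge2}(k-1)e_kz^k,
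\qquad
\frac1{D(z)}=\sum_{m\ge0}d_mz^m.
\]
Expanding the geometric series shows that every $d_m$ is $e$-positive, and that $d_0=1$ and $d_1=0$.

\section{Two identities at the center}\label{sec:tools}

\subsection{A clique expansion for spiders}

The first identity replaces every leg by attached cliques.

\begin{lemma}\label{lem:leg}
For $a,b,c\ge1$,
\[
X_{S(a,b,c)}=\sum_{i=1}^a\sum_{j=1}^b\sum_{k=1}^c d_{a-i}\,d_{b-j}\,d_{c-k}\,\ang{v_iv_jv_k}.
\]
\end{lemma}

\begin{proof}
Let $P_a$ be the path on $a$ vertices, with $X_{P_0}=1$. Define $L_0=1$ and $L_a=X_{P_a}-tL_{a-1}$. Then $L_a(x_q)$ enumerates the proper colorings of $P_a$ whose first vertex avoids the color $q$, because those whose first vertex has color $q$ contribute $x_qL_{a-1}(x_q)$. Summing over the color of the first vertex of a path, or of the center of a spider, gives
\[
X_{P_{a+1}}=\ang{L_a}\qquad\text{and}\qquad X_{S(a,b,c)}=\ang{L_aL_bL_c}.
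\]
Let $P$, $L$ and $U$ be the generating functions in $z$ of $X_{P_a}$, $L_a$ and $u_a$. The defining recurrences say that $L=P/(1+tz)$ and $U=E/(1+tz)$, so $L=PU/E$. Since $\ang{U}=E'$ by \eqref{eq:u}, we get
\[
P=1+z\ang{L}=1+zPE'/E.
\]
Thus $P=E/D$, which is Stanley's formula \cite[Prop.~5.3]{Sta95}, and
\[
L=\frac UD=1+\frac{U-D}{D}=1+\frac1D\sum_{i\ge1}v_iz^i.
\]
Hence $L_a=\sum_{i=1}^ad_{a-i}v_i$ for $a\ge1$. Substitute this for each of the three legs.
\end{proof}

\subsection{A product formula}

The second identity makes a product of two of the $u_k$ linear.

\begin{lemma}\label{lem:product}
For $i,k\ge0$,
\begin{align}
u_iu_k&=\sum_{l=0}^{k}e_l\,u_{i+k-l}-\sum_{l=0}^{k-1}e_{i+k-l}\,u_l,\label{eq:uu}\\
\ang{u_iu_k}&=\sum_{l=0}^{k}(i+k+1-2l)\,e_{i+k+1-l}\,e_l.\label{eq:uu.avg}
\end{align}
In particular, $\ang{u_iu_k}$ is always $e$-positive, and $\ang{u_iu_k}\gs(i+1-k)e_{i+1}e_k$ if $i\ge k$.
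\end{lemma}

\begin{proof}
For $p\ge0$ and $l\ge1$,
\[
u_pu_l-u_{p+1}u_{l-1}=u_p(e_l-tu_{l-1})-(e_{p+1}-tu_p)u_{l-1}=e_lu_p-e_{p+1}u_{l-1}.
\]
Take $p=i+k-l$ and sum over $1\le l\le k$. The left side telescopes to $u_iu_k-u_{i+k}$, which proves \eqref{eq:uu}. Applying $\ang{\cdot}$ and \eqref{eq:u} gives \eqref{eq:uu.avg}. By symmetry we may take $i\ge k$, and then every coefficient in \eqref{eq:uu.avg} is positive. The last bound is the term $l=k$.
\end{proof}

\section{Schur positivity of the spiders $S(a,b,2)$}\label{sec:main}

Put $T_{ij}=\ang{v_iv_jv_2}$.

\begin{proposition}\label{prop:T}
We have $T_{ij}\gs0$ for all $i,j\ge1$.
\end{proposition}

\begin{proof}
We may assume that $i\ge j$. Since $v_2=u_2+e_2$, the case $k=2$ of \eqref{eq:uu} gives
\begin{equation}\label{eq:uv}
u_iv_2=2e_2u_i+e_1u_{i+1}+u_{i+2}-e_{i+1}u_1-e_{i+2}.
\end{equation}
Applying $\ang{\cdot}$, we find
\begin{equation}\label{eq:one}
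\ang{u_iv_2}=2i\,e_{i+1}e_2+(i+1)e_{i+2}e_1+(i+3)e_{i+3}\gs2i\,e_{i+1}e_2,
\end{equation}
and the same holds with $j$ in place of $i$. Now multiply \eqref{eq:uv} by $u_j$ before applying $\ang{\cdot}$. The second and third terms become $e$-positive by Lemma~\ref{lem:product}, so
\begin{equation}\label{eq:two}
\ang{u_iu_jv_2}\gs2e_2\ang{u_iu_j}-N,
\end{equation}
where
\[
N=e_{i+1}\ang{u_ju_1}+e_{i+2}\ang{u_j}
=j\,e_{i+1}e_{j+1}e_1+(j+2)e_{i+1}e_{j+2}+(j+1)e_{i+2}e_{j+1}.
\]
If $i=j=1$, then $v_i=v_j=u_1$, and \eqref{eq:two} reads $T_{11}\gs e_3e_2+e_2^2e_1\gs0$.

Suppose that $i\ge2$, and set $M=e_{i+1}e_{j+1}e_1$. By \eqref{eq:pieri},
\[
e_{i+1}e_je_2,\ \ e_ie_{j+1}e_2\ \gs\ M\ \gs\ e_{i+1}e_{j+2},\ \ e_{i+2}e_{j+1}.
\]
In particular, $N\ls(3j+3)M$. Expand $v_iv_j$ and discard the $e$-positive term $(i-1)(j-1)e_ie_j\ang{v_2}$. Using \eqref{eq:one}, \eqref{eq:two} and Lemma~\ref{lem:product}, we obtain
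\begin{align*}
T_{ij}&\gs\ang{u_iu_jv_2}+(i-1)e_i\ang{u_jv_2}+(j-1)e_j\ang{u_iv_2}\\
&\gs2(i+1-j)\,e_{i+1}e_je_2-N+2j(i-1)\,e_ie_{j+1}e_2+2i(j-1)\,e_{i+1}e_je_2\\
&\gs\bigl(4j(i-1)+2\bigr)M-(3j+3)M.
\end{align*}
Since $i\ge2$, the coefficient of $M$ is at least $j-1\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=2$ in Lemma~\ref{lem:leg}. As $d_1=0$ and $d_0=1$,
\[
X_{S(a,b,2)}=\sum_{i=1}^a\sum_{j=1}^bd_{a-i}\,d_{b-j}\,T_{ij}.
\]
Each $d_m$ is $e$-positive, and each $T_{ij}$ is Schur positive by Proposition~\ref{prop:T}.
\end{proof}

\begin{example}
Writing $e_\lambda=e_{\lambda_1}e_{\lambda_2}\cdots$, we have
\begin{multline*}
X_{S(2,2,2)}=T_{22}=7e_7+11e_{61}+23e_{52}+4e_{511}+14e_{421}\\
+13e_{322}+e_{2221}-7e_{43}-2e_{331}.
\end{multline*}
Here $M=e_{331}$ and $e_{322}\gs M\gs e_{43}$, so nine copies of $e_{322}$ absorb both negative terms.
\end{example}

\section{A lower bound for all three-legged spiders}\label{sec:general}

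The same comparison shows that the claw $\ang{v_1v_1v_1}$ is the only term of Lemma~\ref{lem:leg} that can fail to be Schur positive. This explains the role of a leg of length~$2$: it removes the claw from the expansion, because $d_1=0$.

\begin{theorem}\label{thm:general}
For all $a,b,c\ge1$, we have $X_{S(a,b,c)}\gs d_{a-1}\,d_{b-1}\,d_{c-1}\,X_{S(1,1,1)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:leg}, it is enough to show that $\ang{v_iv_jv_k}\gs0$ when $i\ge j\ge k\ge1$ and $i\ge2$. Set $M=e_{i+1}e_{j+1}e_{k-1}$. Expressions with at most two factors $u$ contribute $e$-positive terms by Lemma~\ref{lem:product}, so
\[
\ang{v_iv_jv_k}\gs(i-1)e_i\ang{v_jv_k}+\ang{u_iu_ju_k}.
\]
We bound the two summands using \eqref{eq:pieri}. For the first,
\begin{align*}
\ang{v_jv_k}&=\ang{u_ju_k}+(j-1)(k+1)e_je_{k+1}+(j+1)(k-1)e_{j+1}e_k\\
&\qquad+(j-1)(k-1)e_je_ke_1\\
&\gs k(3j-2)\,e_{j+1}e_k,
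\end{align*}
and $e_ie_{j+1}e_k\gs M$. For the second, let $0\le l<k$. Then \eqref{eq:uu.avg} gives $\ang{u_ju_l}\ls(j+1)(l+1)e_{j+1}e_l$, and we have $e_{i+k-l}e_l\ls e_{i+1}e_{k-1}$. Also $e_k\ang{u_iu_j}\gs e_{i+1}e_je_k\gs M$. Multiplying \eqref{eq:uu} by $u_j$ therefore yields
\[
\ang{u_iu_ju_k}\gs e_k\ang{u_iu_j}-\sum_{l=0}^{k-1}e_{i+k-l}\ang{u_ju_l}\gs M-(j+1)\binom{k+1}{2}M.
\]
Thus $\ang{v_iv_jv_k}\gs\gamma M$, where
\[
\gamma=(i-1)k(3j-2)+1-(j+1)\binom{k+1}{2}.
\]
If $k=1$, then $\gamma\ge2j-2\ge0$. If $k=2$, then $\gamma\ge3j-6\ge0$. If $k\ge3$, then $i-1\ge(k+1)/2$ and $3j-2\ge j+1$, so again $\gamma\ge0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Gas96}
V.~Gasharov, Incomparability graphs of $(3+1)$-free posets are $s$-positive, \emph{Discrete Math.} 157 (1996), 193--197.

\bibitem{LW}
N.A.~Loehr and G.S.~Warrington, A rooted variant of Stanley's chromatic symmetric function, arXiv:2206.05392.

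\bibitem{Mac}
I.G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{QTW}
E.Y.J.~Qi, D.Q.B.~Tang, and D.G.L.~Wang, Chromatic symmetric functions of conjoined graphs, \emph{Front. Math.}, 2026.

\bibitem{Sta95}
R.P.~Stanley, A symmetric function generalization of the chromatic polynomial of a graph, \emph{Adv. Math.} 111 (1995), 166--194.

\bibitem{TW}
J.-Y.~Thibon and D.G.L.~Wang, Schur positivity of the spiders $S(a,2,1)$ and $S(a,4,1)$ via noncommutative symmetric functions, arXiv:2305.07858.

\bibitem{WWa}
D.G.L.~Wang and W.Z.Y.~Wang, Schur positivity from signed elementary expansions: clique-spiders and spiders $S(a,b,2)$, arXiv:2608.22184. Numbering refers to the revised version in seven sections.

\bibitem{WWb}
D.G.L.~Wang and W.Z.Y.~Wang, Schur positivity of three-legged spiders, arXiv:2610.03464.

\end{thebibliography}

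\end{document}
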